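\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\tilde v}

\begin{document}
\title{A relaxation of planar ideal magnetohydrodynamics and global entropy solutions for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the seven conservation laws of planar ideal magnetohydrodynamics in mass coordinates, for an ideal gas with adiabatic exponent $1<\gamma<2$. We prove that every smooth periodic datum has a global entropy solution of finite energy. The same holds for every piecewise smooth datum whose longitudinal velocity and total pressure are not both constant. There is no restriction on the amplitude, the size of the jumps or the direction of the transverse field. The proof is by convex integration with unbounded laminates, arranged so that the equations for the transverse components can be solved exactly at each step. The solutions come without pointwise bounds. We show that weak-strong uniqueness fails in this class, already for gas dynamics.
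\end{abstract}

\section{Introduction}

Plane waves in an inviscid, perfectly conducting gas are described in the mass coordinate $x$ by
\begin{equation}\label{eq:mhd}
\begin{gathered}
v_t-u_x=0,\qquad u_t+\Pi_x=0,\\
w_t-b_x=0,\qquad (vb)_t-w_x=0,\\
E_t+(\Pi u-b\cdot w)_x=0.
\end{gathered}
\end{equation}
Here $v>0$ is the specific volume, $u\in\R$ the longitudinal velocity, and $w,b\in\R^2$ are the transverse velocity and magnetic field. The longitudinal field is a nonzero constant, scaled to $1$. In terms of the entropy $S$ and $a=\exp S$, the pressure, internal energy, total pressure and total energy are
\begin{equation}\label{eq:eos}
\begin{gathered}
p(v)=av^{-\gamma},\qquad e(v)=\frac{av^{1-\gamma}}{\gamma-1},\\
\Pi=p(v)+\tfrac12|b|^2,\qquad E=e(v)+\tfrac12\big(u^2+|w|^2+v|b|^2\big).
\end{gathered}
\end{equation}
Throughout $1<\gamma<2$. We take $x\in\T=\R/\mathbb Z$, impose the entropy inequality $S_t\geq0$ and prescribe
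\begin{equation}\label{eq:data}
(v,u,w,b,S)(0,\cdot)=(v_0,u_0,w_0,b_0,S_0),\qquad \inf v_0>0.
\end{equation}
The question is whether a solution exists for all times when the data are large.

\subsection{Background on the Cauchy problem}

Strictly hyperbolic systems have global solutions for data of small variation \cite{Glimm,BB}. Large data can be treated for isentropic gas dynamics by compensated compactness \cite{DiPerna,LPS}, and for full gas dynamics when $\gamma-1$ is small compared with the inverse of the variation \cite{Liu,Temple}. The large data problem for physical systems of three or more equations is a classical open question, see \cite{Dafermos}. System \eqref{eq:mhd} has few entropies and is not strictly hyperbolic, so the methods just mentioned do not reach it. Large global solutions are known once viscosity is added, with resistivity \cite{CW} or without \cite{LL}. We are not aware of an earlier global existence theorem for \eqref{eq:mhd} that covers all smooth data, in any class of distributional entropy solutions.

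\subsection{Idea of the construction}

We start from a solution of the conservation laws in which volume, pressure and energy flux are not yet tied to the internal energy by \eqref{eq:eos}. Two kinds of thin layers then remove the discrepancy. Fast pulses of high pressure take up the excess pressure and the heat flux. Slow layers of near vacuum take up the excess volume. The layers are not themselves physical states and have to be treated again, but the correction they need is small in $L^1$.

The transverse components require care. The identity $(vb)\wedge b=0$ is a compensated compactness constraint, and localized plane waves violate it when the direction of $b$ varies. We therefore replace $v$ in the second line of \eqref{eq:mhd} by a separate coefficient $\tv>v$ and always solve the resulting linear system exactly. Oscillations of $\tv$ that travel faster than Alfv\'en waves would cause parametric resonance. The gap $\tv-v$ allows us to leave $\tv$ unchanged in the fast pulses. It oscillates only in the slow layers, where an energy estimate is available.

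\subsection{The role of the energy class}\label{sec:class}

All densities and fluxes of our solutions are integrable, and all seven conservation laws hold in the sense of distributions. We do not obtain pointwise bounds, and this is a real limitation. The quantity $v\Pi+u^2$ is a Jacobian, so it is weakly continuous along bounded solutions. In our iteration a part of it escapes to a null set. This is why a large mean pressure can be sustained with little energy, and why smooth solutions are not unique in the energy class.

In particular, Wagner's equivalence of the Lagrangian and Eulerian formulations \cite{Wagner} is not available here, and we do not claim that the solutions satisfy the Eulerian equations. Existence of bounded or $BV$ solutions is not addressed.

\subsection{Comparison to earlier work on convex integration}

Following De Lellis and Sz\'ekelyhidi \cite{DS}, wild solutions of inviscid compressible magnetohydrodynamics in several space dimensions were constructed in \cite{FL,KM}. They rest on incompressible oscillations of the velocity, which have no counterpart in one dimension. The differential inclusion for the $p$-system with one entropy was proposed in \cite{KMS}, and obstructions were found in \cite{LP,JT}. Convex integration has since been carried out for certain systems of two conservation laws \cite{CVY,Krupa,psystem}. These works concern non-uniqueness and irregularity rather than existence for prescribed large data.

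We use the lamination method of M\"uller and \v Sver\'ak \cite{MS}. The idea of sending a small mass to infinity is that of the staircase laminates of Faraco \cite{Faraco}, see also \cite{AFS}. In \cite{FLS} such laminates were used to break the conservation of magnetic helicity. Moving laminates in the coefficient of a wave equation are studied in \cite{Lurie}.

\subsection{Plan of the paper}

Section \ref{sec:results} contains the precise statements. The convex integration is done in Section \ref{sec:ci}. In Section \ref{sec:sub} we construct and extend subsolutions and deduce the main theorem.

\section{Statement of results}\label{sec:results}

\begin{definition}[Entropy solutions]
Measurable functions $(v,u,w,b,S)$ on $(0,\infty)\times\T$ with $v>0$ form a global entropy solution of finite energy if
\begin{itemize}
\item $v$, $S$, $E$, $\Pi$ and $\Pi u-b\cdot w$ belong to $L^1((0,T)\times\T)$ for every $T$,
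\item \eqref{eq:mhd} holds in the sense of distributions, with the initial values of $v,u,w,vb,E$ given by \eqref{eq:data},
\item $\iint S\varphi_t\,dx\,dt+\int S_0\varphi(0,\cdot)\,dx\leq0$ for all $0\leq\varphi\in C_c^\infty([0,\infty)\times\T)$.
\end{itemize}
\end{definition}

For such a solution $\int E(t,x)\,dx$ equals the initial energy for a.e.\ $t$. We call a function piecewise smooth if finitely many points, or smooth arcs in space-time, cut its domain into pieces on which it is smooth up to the boundary. Let $\Pi_0$ and $E_0$ be the total pressure and energy of the data.

\begin{theorem}\label{thm:main}
Suppose that the data \eqref{eq:data} are smooth, or that they are piecewise smooth and $u_0,\Pi_0$ are not both constant. Then there is a global entropy solution of finite energy. It satisfies $S(t,x)=S_0(x)$.
\end{theorem}

\begin{corollary}\label{cor:nonunique}
For piecewise smooth data with nonconstant $u_0$ there are infinitely many such solutions. If $w_0=b_0=0$, they can be chosen with $w=b=0$. Hence weak-strong uniqueness fails for finite energy entropy solutions of Lagrangian gas dynamics.
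\end{corollary}

\begin{remark}[Continuation]
The theorem can be applied at a later initial time. Thus the global solution can be made to agree with the classical one up to any time before the first singularity.
\end{remark}

\subsection{The relaxation}

Fix an open interval $I\Subset(0,\infty)$ that contains the closure of the range of $\exp S_0$. Let $\cX$ be the open set of states
\[
Z=(v,\tv,u,w,b,\Pi,E,q,a),\qquad v,\tv>0,\quad a\in I,
\]
and put $h=\tv b$. We write $|Z-Z'|$ for the Euclidean distance of the corresponding vectors $(v,u,h,w,E,\Pi,b,q)$. These enter the linear system
\begin{equation}\label{eq:lin}
v_t=u_x,\qquad u_t=-\Pi_x,\qquad h_t=w_x,\qquad w_t=b_x,\qquad E_t=-q_x.
\end{equation}
The gas pressure, internal energy and heat flux of a state are
\[
P=\Pi-\tfrac12|b|^2,\qquad \eps=E-\tfrac12\big(u^2+|w|^2+\tv|b|^2\big),\qquad B=q-\Pi u+b\cdot w.
\]
We also set $g=\tv-v$, $D=\eps-e(v)$ and $\Delta=P-p(v)$. A solution of \eqref{eq:lin} solves \eqref{eq:mhd} if the defect
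\[
\delta(Z)=\min\{1,\,|g|+|B|+|D|+|\Delta|\}
\]
vanishes almost everywhere.

Let $\hat e(P)=a^{1/\gamma}P^{1-1/\gamma}/(\gamma-1)$, so that $\hat e(p(v))=e(v)$. The relaxed set is the open set
\begin{equation}\label{eq:U}
\cU=\Big\{Z\in\cX:\ P>0,\quad e(v)<\eps<\hat e(P),\quad 0<g<\frac{D}{100(1+\Pi)}\Big\}.
\end{equation}
On $\cU$ define $v_*<v$ and $P_*\in(p(v),P)$ by $e(v_*)=\eps=\hat e(P_*)$. Since $e'=-p$, we have
\begin{equation}\label{eq:gsmall}
D\leq P(v-v_*),\qquad g\leq (v-v_*)/100.
\end{equation}
With a large constant $\Lambda$ define the continuous functions
\begin{align*}
U&=\Lambda\Big(1+\Pi+(\Delta/g)^{\frac{\gamma-1}2}+\frac{|B|}{P-P_*}\Big),\\
\Phi&=\Lambda(1+|b|^2)\Big(v-v_*+\frac{v\Delta}{U}\Big)+\Lambda(U+|u|)\Delta .
\end{align*}

The plane waves of \eqref{eq:lin} that we use move along lines $Z(s)$ through $Z=Z(0)$ of the form
\begin{equation}\label{eq:line}
\begin{aligned}
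(v,u,\Pi)(s)&=(v,u,\Pi)+s\alpha(1,-\sigma,-\sigma^2),\\
(h,w,b)(s)&=(h,w,b)+s\kappa(b,-\sigma b,\sigma^2b),\\
(E,q)(s)&=(E,q)+s\mu(1,\sigma),\\
\tv(s)&=(\tv+s\kappa)/(1+s\sigma^2\kappa),
\end{aligned}
\end{equation}
with $\sigma,\alpha,\kappa,\mu\in\R$ and fixed $a$. A segment $\{Z(s):s_-\leq s\leq s_+\}\subset\cX$ with $s_-<0<s_+$ is \emph{longitudinal} if $\kappa=0$. It is \emph{slow} if $\sigma^2\tv<1$ and $1+s\sigma^2\kappa>0$ on it. In that case
\begin{equation}\label{eq:slow}
1-\sigma^2\tv(s)=\frac{1-\sigma^2\tv}{1+s\sigma^2\kappa}>0.
\end{equation}
We call a segment \emph{admissible} if it is longitudinal, slow, or parallel to the $q$-axis.

A \emph{splitting} replaces $Z$ by the endpoints of an admissible segment, with the weights for which $s$ has mean zero. Its length is the mean of $|Z(s_\pm)-Z|$. Finitely many successive splittings form a \emph{tree}. Its leaves carry a probability measure $\nu$. Its length $\ell$ is the sum of the lengths of the splittings, each weighted by the mass of the state being split. The tree without splittings is allowed.

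\begin{theorem}\label{thm:relax}
Let $\Lambda$ be sufficiently large, depending on $\gamma$ and $I$. For every $Z\in\cU$ and $\eta>0$ there is a tree starting at $Z$ with leaves in $\cU$ such that
\[
\ell\leq\Phi(Z),\qquad \int(\Phi+\delta)\,d\nu\leq\eta .
\]
\end{theorem}

We fix such a $\Lambda$. For $Z\in\cX$ let $\Gamma(Z)$ be the infimum of $\ell+\int\Phi\,d\nu$ over all trees starting at $Z$ with leaves in $\cU$, and put $\cH=\{\Gamma<\infty\}$. The parameters of a tree also define a tree at every nearby state, and leaves and length vary continuously. So $\Gamma$ is upper semicontinuous and $\cH$ is open. Moreover $\Gamma\leq\Phi$ on $\cU$, and $\cH$ contains every admissible segment whose endpoints it contains.

\subsection{Subsolutions}

By a \emph{coefficient} we mean a piecewise smooth function $\tv$ on $[0,T]\times\T$ with positive infimum, whose singular set consists of finitely many straight segments. Each of them must be vertical ($x$ constant) or spacelike ($|dx/dt|>\tv^{-1/2}$ on both sides, with $t$ constant allowed).

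\begin{definition}[Subsolutions]\label{def:sub}
A subsolution on $[0,T]$ is a piecewise smooth weak solution $Z$ of \eqref{eq:lin} with the initial values $(v_0,u_0,v_0b_0,w_0,E_0)$ of $(v,u,h,w,E)$, such that
\begin{itemize}
\item $a=\exp S_0$ and $\tv$ is a coefficient,
\item for each $\tau>0$ the values on $[\tau,T]\times\T$ lie in a compact subset of $\cH$, and $\Gamma(Z)\in L^1$,
\item at $t=T$ we have $u=0$, $g$ is constant, and the values lie in a compact subset of $\cU$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:improve}
Let $Z$ be a subsolution on $[0,T]$, let $\mathcal T\subset(0,T]$ be finite and $\eta>0$. There is a subsolution $Z'$ with $\iint(\Gamma+\delta)(Z')\,dx\,dt\leq\eta$ such that for all $\tau\in\mathcal T$
\[
u'(\tau,\cdot)=u(\tau,\cdot),\qquad \int_0^\tau\!\!\int_\T|Z'-Z|\,dx\,dt\leq\int_0^\tau\!\!\int_\T\Gamma(Z)\,dx\,dt+\eta .
\]
\end{theorem}

\begin{proposition}\label{prop:start}
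Let the data be piecewise smooth, with $\int u_0\,dx=0$ and with $u_0,\Pi_0$ not both constant. Then there is a subsolution on $[0,T]$ for every sufficiently small $T>0$.
\end{proposition}

\begin{proposition}\label{prop:extend}
Every subsolution on $[0,T]$ extends to one on $[0,T+1]$.
\end{proposition}

\section{Convex integration with unbounded laminates}\label{sec:ci}

\subsection{The transverse system}

For a given coefficient consider
\begin{equation}\label{eq:trans}
w_t=b_x,\qquad (\tv b)_t=w_x .
\end{equation}
We recall what the method of characteristics gives. On the smooth pieces the invariants $z_\pm=w\mp\sqrt{\tv}\,b$ satisfy linear equations with
\[
|(\partial_t\pm\tv^{-1/2}\partial_x)z_\pm|\leq C|\nabla\tv|\,|z_+-z_-|.
\]
The singular segments of $\tv$ are not characteristic, and the jump conditions determine the outgoing invariants from the incoming ones. Hence piecewise smooth data have a unique piecewise smooth solution, and
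\begin{equation}\label{eq:sup}
\|(w,b)(t)\|_\infty\leq C\|(w,b)(s)\|_\infty,\qquad 0\leq s\leq t\leq T.
\end{equation}
The constant is controlled by the upper and lower bounds of $\tv$, by $\int\|\nabla\tv(t)\|_\infty\,dt$ taken on the smooth pieces, and by the transmission coefficients and the number of segments that a broken characteristic can meet.

The singularities of the solution lie on these segments and on finitely many characteristic arcs. The arcs start at singular points of the data, at endpoints and intersections of the segments, and at points where an earlier arc meets a segment. For a subsolution let $\Sigma$ be the union of all these curves with the singular arcs of the other components. It is a closed null set. A smooth change of $\tv$ supported away from $\Sigma$ does not move the arcs, so the new solution is again smooth off $\Sigma$.

\subsection{Localized plane waves}

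\begin{lemma}\label{lem:wave}
Consider a splitting of $Z_0\in\cH$ with endpoints in $\cH$, length $\ell$ and measure $\nu$. Let $\psi:\cH\to[0,\infty)$ be upper semicontinuous and $\eta>0$. Then $Z_0$ has a neighbourhood $\mathcal N$ with the following property. If $Z$ is a subsolution and $Q\subset((0,T)\times\T)\setminus\Sigma$ is a closed square with $Z(Q)\subset\mathcal N$, there are subsolutions $Z'$ with
\[
\frac1{|Q|}\iint_Q\big(|Z'-Z|+\psi(Z')\big)\,dx\,dt\leq\ell+\int\psi\,d\nu+\eta .
\]
They agree with $Z$ before the initial time of $Q$. Outside $Q$ only $w,b$ (and with them $h$) are changed, and this change can be made arbitrarily small in the uniform norm.
\end{lemma}

\begin{proof}
Let $f$ be smooth and periodic, with mean zero and values in $[s_-,s_+]$, and equal to $s_\pm$ on fractions of the period close to the two weights. Let $F_1,F_2$ be periodic with $F_2'=F_1$ and $F_1'=f$. Put $\xi=x-\sigma t$. Let $0\leq\chi\leq1$ be a cutoff function in $Q$ that equals $1$ on most of $Q$. We add
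\[
(\partial_x^2,\partial_x\partial_t,-\partial_t^2)\big(\alpha N^{-2}\chi F_2(N\xi)\big),\qquad (\partial_x,-\partial_t)\big(\mu N^{-1}\chi F_1(N\xi)\big)
\]
to $(v,u,\Pi)$ and to $(E,q)$. This preserves \eqref{eq:lin} and agrees with \eqref{eq:line} at $s=\chi f(N\xi)$ up to $O(1/N)$. For a segment parallel to the $q$-axis we use only the second expression, with $\xi=t$. In these two cases, $\kappa=0$ and the $q$-direction, the new values are uniformly close to the segment, and close to its endpoints in nearly the right proportions. The claim follows since $\psi$ is upper semicontinuous and locally bounded.

Now let the segment be slow. We fix the cutoff in $x$ and divide $Q$ into horizontal strips, each with its own cutoff in time. The strips are so thin that within one of them no signal can travel from the support of $\chi$ to the lateral sides of $Q$. They are treated one after another, so it suffices to consider one. Set
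\[
\tv_N=\frac{\tv+\kappa\chi f(N\xi)}{1+\sigma^2\kappa\chi f(N\xi)}
\]
and let $(w_N,b_N)$ solve \eqref{eq:trans} with this coefficient. We compare it with
\[
(\bar h,\bar w,\bar b)=(h,w,b)+(\partial_x^2,\partial_x\partial_t,\partial_t^2)\big(\kappa N^{-2}\chi F_2(N\xi)\,b\big).
\]
This triple solves $\bar h_t=\bar w_x$, $\bar w_t=\bar b_x$ and has the form \eqref{eq:line} up to $O(1/N)$. The derivative $X=\partial_t+\sigma\partial_x$ annihilates $\xi$. Therefore the residual $r=\bar h-\tv_N\bar b$ satisfies $X^jr=O(1/N)$, and $X^j\tv_N=O(1)$, for $j=0,1,2$.

The error $Y=(\tv_Nb_N-\bar h,\,w_N-\bar w)$ vanishes near the bottom of the strip, stays supported in $Q$ during the strip, and solves
\[
XY=J\partial_xG,\qquad G=MY+\binom{r/\tv_N}{0},
\]
where
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M=\begin{pmatrix}1/\tv_N&\sigma\\ \sigma&1\end{pmatrix}.
\]
By \eqref{eq:slow} the matrix $M$ is positive definite on $Q$, uniformly in $N$. Thus $G$ solves the symmetric hyperbolic system $X(M^{-1}G)=J\partial_xG+R$ with $R,XR=O(1/N)$. The $L^2$ estimates for this system and for its $X$-derivative involve only $XM$ and $X^2M$. They give $G,XG=O(1/N)$ in $L^\infty_tL^2_x$. The equation gives the same bound for $\partial_xG$. Hence $G$ and $Y$ tend to zero uniformly in the strip.

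After the strip the coefficient is the old one, so by \eqref{eq:sup} the change of $(w,b)$ remains uniformly small up to time $T$. We conclude as in the first case. For large $N$ the conditions of Definition \ref{def:sub} persist because $\cH$ and $\cU$ are open.
\end{proof}

\subsection{Removing volume}

The Galilean transformations
\begin{gather*}
(u,w)\mapsto(u+c_1,w+c_2),\qquad q\mapsto q+c_1\Pi-c_2\cdot b,\\
E\mapsto E+c_1u+c_2\cdot w+\tfrac12(c_1^2+|c_2|^2)
\end{gather*}
preserve $P,\eps,B,g$ and change only the parameter $\mu$ in \eqref{eq:line}. We may therefore compute these quantities in the frame where $u=w=0$ at $s=0$. Put
\[
m(\vartheta)=(1+\vartheta)|b|^2+\frac1{2(1+\vartheta)} .
\]

\begin{lemma}\label{lem:vacuum}
Let $Z\in\cX$, $0<\vartheta\leq1$, $0<A<v$ and $(1+\vartheta)A<\tv$. Let $\eps_\rho$ and $g_\rho$ be bounded as $\rho\to\infty$. For large $\rho$ there is a slow splitting of $Z$ into $Z_\rho^\flat$ and $Z_\rho^\sharp$, of length at most $C(1+|b|^2)A$, with the following properties.
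\begin{itemize}
\item[(i)] $Z^\flat_\rho$ converges to the state with the same $u,w,b,\Pi,q$ as $Z$ and with
\[
v^\flat=v-A,\qquad g^\flat=g-\vartheta A,\qquad \eps^\flat=\eps-\vartheta A\,m(\vartheta).
\]
\item[(ii)] $Z^\sharp_\rho$ has weight $A/(A+\rho)$ and $(v^\sharp,\eps^\sharp,g^\sharp)=(v+\rho,\eps_\rho,g_\rho)$. Moreover $b^\sharp\to(1+\vartheta)b$, both $u^\sharp$ and $B^\sharp$ are $O(\sqrt\rho)$, and $P^\sharp$ has a limit that is at least $P-\vartheta(1+\frac32|b|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:line} take $\alpha=1$, $\kappa=1+\vartheta$, $s_-=-A$ and $s_+=\rho$. The condition $g(\rho)=g_\rho$ reads
\[
\sigma^2\kappa\rho=\frac{\vartheta\rho+g-g_\rho}{v+\rho+g_\rho}.
\]
It defines $\sigma>0$ with $\sigma^2\kappa\rho\to\vartheta$. In particular $\sigma\to0$ and the segment is slow. The condition $\eps(\rho)=\eps_\rho$ defines $\mu$, and in the rest frame
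\[
\mu\to\mu_\infty=\frac{\vartheta}{2\kappa}\big(1+\kappa^2|b|^2\big)+\frac{\kappa^2|b|^2}{2}.
\]
The same limit holds in the original frame because $\sigma\to0$. This gives the bound on the length. It also gives (i), since $\eps(-A)\to\eps-A\mu_\infty+\frac12A\kappa|b|^2=\eps-\vartheta Am(\vartheta)$. Finally $\sigma\rho=O(\sqrt\rho)$ and
\[
P(\rho)\to P-\vartheta/\kappa-\tfrac12(\kappa^2-1)|b|^2,
\]
which proves (ii).
\end{proof}

\subsection{Splitting the relaxed set}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
\textbf{Step 1. The pulse.}
Define $s_+$ by $\hat e(s_+)=U^2$. Let $(s_-,\sigma)$ range over the compact rectangle given by
\begin{equation}\label{eq:rect}
\eps-\tfrac12D\leq\hat e(P+s_-)\leq\eps,\qquad \frac{s_+}{2U}\leq\sigma\leq\frac{s_+}{U}.
\end{equation}
Then $P-P_*\leq-s_-\leq\Delta$. The number $d=s_+/\sigma^2$ is comparable to $s_+^{-1/\gamma}$ and to $U^{-2/(\gamma-1)}$. In Steps 1 and 2 we write $o(1)$ for quantities that tend to zero as $\Lambda\to\infty$, uniformly in $Z\in\cU$ and on \eqref{eq:rect}. The definition of $U$ and the inequality $p(v)<P$ give
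\begin{equation}\label{eq:small}
\frac{1+\Pi+U}{s_+}+\frac{\eps}{U^2}+\frac{d\Delta}{g}+\frac{s_+^{-1/\gamma}}{v}=o(1).
\end{equation}

Consider the longitudinal line with $\alpha=-\sigma^{-2}$ and, in the rest frame, $\sigma^2\mu=\Pi+s_++s_-$. Along it
\[
\eps(s)=\eps+\frac s{\sigma^2}\Big(\Pi+s_++s_--\frac s2\Big),\qquad B(s)=B+\frac s\sigma(s_++s_--s).
\]
So the heat flux vanishes at both endpoints if $B=-s_+s_-/\sigma$. Since $s_+|s_-|/\sigma\geq U(P-P_*)>|B|$, we can first split $Z$ in the $q$-direction into the two states with heat flux $\mp s_+s_-/\sigma$. We then split these along the lines with speed $\pm\sigma$. This gives four states with $B=0$ and unchanged $\tv,w,b$. Independently of the sign of the speed, the states at $s_\pm$ have
\[
P_\pm=P+s_\pm,\qquad v_\pm=v-\frac{s_\pm}{\sigma^2},\qquad g_\pm=g+\frac{s_\pm}{\sigma^2},\qquad \eps_\pm=\eps(s_\pm).
\]
By \eqref{eq:small},
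\begin{equation}\label{eq:ends}
\begin{gathered}
g/2<g_-<g,\qquad \eps-g<\eps_-<\eps,\qquad v_+=v(1+o(1)),\\
\eps_+=\frac{s_+^2}{2\sigma^2}(1+o(1)),\qquad \hat e(P_+)=U^2(1+o(1)).
\end{gathered}
\end{equation}
The states at $s_+$ have total weight at most $\Delta/s_+\leq\Delta/U$. The splitting in $q$ has length at most $4U\Delta$. The direction of the longitudinal lines has norm at most $C(U+|u|)$. The length so far is thus at most $C(U+|u|)\Delta$.

\textbf{Step 2. Choice of $s_-$ and $\sigma$.}
Let $\lambda\geq0$ be small. We want Lemma \ref{lem:vacuum} to take the four states to states with
\begin{equation}\label{eq:target}
\eps^\flat=(1-\lambda)\hat e(P_\pm),\qquad e(v^\flat)=(1-2\lambda)\hat e(P_\pm),\qquad g^\flat=\lambda^2.
\end{equation}
The second condition defines $v^\flat=y_\pm$. We set
\[
A_\pm=v_\pm-y_\pm,\qquad \vartheta_\pm=\frac{g_\pm-\lambda^2}{A_\pm},
\]
so that the third one holds. The first one becomes $\Theta_\pm=0$, where
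\[
\Theta_\pm(s_-,\sigma)=\eps_\pm-(g_\pm-\lambda^2)\,m(\vartheta_\pm)-(1-\lambda)\hat e(P_\pm).
\]
We estimate these quantities for $\lambda=0$.

At $s_-$ we have $P_-A_-\geq P_-(v-y_-)\geq e(y_-)-e(v)\geq D/2$. Hence by \eqref{eq:U}
\[
0<\vartheta_-\leq\frac{P_-}{50(1+\Pi)}<1,\qquad \vartheta_-\big(1+\tfrac32|b|^2\big)<\tfrac12P_- .
\]
Also $g+g_-m(\vartheta_-)\leq g(2+4\Pi)<D/2$. Therefore $\Theta_-<0$ on the side $\hat e(P_-)=\eps$ of the rectangle, and $\Theta_->0$ on the side $\hat e(P_-)=\eps-D/2$.

At $s_+$ we have $A_+=v(1+o(1))$ and $g_+=g+d$. By \eqref{eq:gsmall} and \eqref{eq:small},
\[
0<\vartheta_+<1,\qquad \vartheta_+\big(1+\tfrac32|b|^2\big)<\tfrac12P_+ .
\]
Furthermore $g_+m(\vartheta_+)\leq D+4d(1+\Pi)=o(1)U^2$. As $\sigma$ runs through its interval, $s_+^2/(2\sigma^2)$ decreases from $2U^2$ to $U^2/2$. By \eqref{eq:ends}, $\Theta_+$ has opposite signs on the other two sides.

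From now on $\Lambda$ and $Z$ are fixed. The strict inequalities persist for small $\lambda>0$, and the Poincar\'e--Miranda theorem gives a point of \eqref{eq:rect} with $\Theta_+=\Theta_-=0$.

\textbf{Step 3. The leaves.}
Apply Lemma \ref{lem:vacuum} to the four states with $A_\pm,\vartheta_\pm$ and with
\[
\eps_\rho=e\big((1-\lambda)v^\sharp\big),\qquad g_\rho=\lambda^2e(v^\sharp).
\]
We have $A_+\leq v$. Since $y_-\geq v_*$, \eqref{eq:gsmall} gives $A_-\leq v-v_*+g\leq2(v-v_*)$. The total length is therefore at most
\[
C(U+|u|)\Delta+C(1+|b|^2)\Big(v-v_*+\frac{v\Delta}U\Big),
\]
with $C$ independent of $\Lambda$. This is at most $\Phi(Z)$ if $\Lambda\geq C$.

We let first $\rho\to\infty$ and then $\lambda\to0$. The leaves $Z^\flat_\rho$ converge to states with \eqref{eq:target} and $B=0$. For small $\lambda$ these lie in $\cU$, and they stay in a compact subset of $\cX$. At these states $v-v_*$, $\Delta$ and $\delta$ are $O(\lambda)$, while $U=O(\lambda^{-(\gamma-1)/2})$. So $\Phi+\delta$ tends to zero there.

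At the leaves $Z^\sharp_\rho$ the pressure has a positive limit, $\eps^\sharp\to0$, and $D^\sharp\geq(\gamma-1)\lambda e(v^\sharp)$. They too lie in $\cU$ for small $\lambda$ and large $\rho$. They have $v^\sharp-v^\sharp_*=\lambda v^\sharp$. For fixed $\lambda$ the ratio $\Delta^\sharp/g^\sharp$ is comparable to $\rho^{\gamma-1}$. Hence
\[
U^\sharp\to\infty,\qquad U^\sharp=O\big(\rho^{(\gamma-1)^2/2}+\sqrt\rho\,\big)=O(\sqrt\rho).
\]
It follows that $\limsup_{\rho\to\infty}\Phi(Z^\sharp_\rho)/\rho\leq C\lambda$, with $C$ independent of $\lambda$. These leaves have weight $O(1/\rho)$, so their contribution to $\int(\Phi+\delta)\,d\nu$ also vanishes in the limit.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:improve}]
We may assume $T\in\mathcal T$. For an upper semicontinuous $\psi:\cH\to[0,\infty)$ let $\cL\psi(Z)$ be the infimum of $\ell+\int\psi\,d\nu$ over the trees at $Z$ with at most one splitting and with leaves in $\cH$. Then $\cL\psi\leq\psi$, and $\cL\psi$ is upper semicontinuous.

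Suppose $\psi(Z)\in L^1$ and let $\eta'>0$. We claim that there is a subsolution $Z'$, equal to $Z$ near $t=0$ and with the same $u$ at the times in $\mathcal T$, such that for $\tau\in\mathcal T$
\begin{equation}\label{eq:step}
\int_0^\tau\!\!\int_\T\big(|Z'-Z|+\psi(Z')\big)\,dx\,dt\leq\int_0^\tau\!\!\int_\T\cL\psi(Z)\,dx\,dt+\eta' .
\end{equation}
Almost every point is a Lebesgue point of $\cL\psi(Z)$ and lies outside $\Sigma\cup(\mathcal T\times\T)$. At such a point choose an almost optimal splitting. Lemma \ref{lem:wave} applies to all small squares centred there. By Vitali's theorem finitely many disjoint squares of this kind cover the domain up to a set on which the integral of $\psi(Z)$ is small. We treat them one after another. Each step changes the subsolution outside its square by an arbitrarily small amount. So the lemma remains applicable in the other squares, and by upper semicontinuity the integral of $\psi$ outside the square increases arbitrarily little. This proves \eqref{eq:step}.

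Now take $\psi=K(\Gamma+\delta)$ with a large constant $K$. The function $\cL^n\psi$ is the infimum of $\ell+\int\psi\,d\nu$ over trees in $\cH$ of depth at most $n$. Take an almost optimal tree for $\Gamma$ and attach the trees of Theorem \ref{thm:relax} to its leaves. This shows that $\lim_n\cL^n\psi\leq\Gamma$ on $\cH$, for every $K$. We choose $n$ by dominated convergence and apply \eqref{eq:step} successively with $\cL^{n-1}\psi,\dots,\cL\psi,\psi$. The result is a subsolution $Z'$ with
\[
\int_0^\tau\!\!\int_\T\big(|Z'-Z|+K(\Gamma+\delta)(Z')\big)\,dx\,dt\leq\int_0^\tau\!\!\int_\T\Gamma(Z)\,dx\,dt+\eta
\]
for $\tau\in\mathcal T$. For large $K$ this is the assertion.
\end{proof}

\section{Subsolutions}\label{sec:sub}

\subsection{Releasing energy at small times}

A constant can be added to $\Pi$ without affecting \eqref{eq:lin}. The main task is therefore to find a motion along which the physical energy drops immediately.

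\begin{proof}[Proof of Proposition \ref{prop:start}]
Let $\zeta(t)=1-t/T$. If $u_0\neq0$, set
\begin{equation}\label{eq:case1}
u=\tfrac12\zeta(t)\big(u_0(x+Lt)+u_0(x-Lt)\big)
\end{equation}
with a large constant $L$. If $u_0=0$, then $\Pi_0$ is not constant, and there is a smooth $\varphi$ of mean zero with $\int\Pi_0\varphi'\,dx=1$. In this case set
\begin{equation}\label{eq:case2}
u=kt\zeta(t)\varphi(x)
\end{equation}
with a small constant $k>0$. In both cases $u$ has mean zero and $u(T,\cdot)=0$. Define
\[
v=v_0+\int_0^tu_x\,ds,\qquad \tv=v+ct^2,\qquad 0<c\leq1.
\]
In case \eqref{eq:case1} we have $v-v_0=O(1/L+T)$. Fix $L$ so large that, for small $T$, the function $v$ stays away from zero and the lines of slope $\pm L$ are spacelike. Let $T$ be so small that fronts from different singular points of the data do not meet. Then $\tv$ is a coefficient, with $|\nabla\tv|\leq C/T$ on the smooth pieces. The same is true in case \eqref{eq:case2}. By \eqref{eq:sup} the solution $(w,b)$ of \eqref{eq:trans} is bounded independently of $T$ and $c$.

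The density $W=e(v)+\frac12(|w|^2+\tv|b|^2)$ satisfies on the smooth pieces
\[
W_t-(b\cdot w)_x=-\big(p(v)+\tfrac12|b|^2\big)u_x-ct|b|^2 .
\]
Vertical lines and characteristic fronts do not contribute to this balance. The fronts of slope $\pm L$ contribute at a bounded rate. Put
\[
D(t)=\int_\T\big(E_0-\tfrac12u^2-W\big)\,dx .
\]
In case \eqref{eq:case1} we have $\|u\|_2\leq\zeta\|u_0\|_2$, so
\[
D(t)\geq\frac{t}{2T}\|u_0\|_2^2-Ct
\]
with $C$ independent of $T$ and $c$. In case \eqref{eq:case2}, $p(v)+\frac12|b|^2$ is close to $\Pi_0$ in $L^1(\T)$ for small $T$. Thus $\frac d{dt}\int W\,dx\leq-\frac12kt\zeta$ and
\[
D(t)\geq\frac{k}{12}t^2-\frac{k^2}{2}\|\varphi\|_2^2\,t^2 .
\]
In either case, for small $T$ and $k$, we get $D(t)\geq c_0t^2$ with $c_0>0$ independent of $c$.

Set $E=\frac12u^2+W+D(t)$. Its integral is constant and $E(0,\cdot)=E_0$. So the equations $q_x=-E_t$ and $\Pi_x=-u_t$ have periodic, piecewise smooth solutions, bounded independently of $c$. We have $\eps=e(v)+D(t)$ and $g=ct^2$. Add a constant to $\Pi$ so that $P\geq P_*+1$, and then choose $c<c_0/(200(1+\sup\Pi))$. The values for $t\geq\tau>0$ now lie in a compact subset of $\cU$. Finally
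\[
\Gamma(Z)\leq\Phi(Z)\leq C\big(1+g^{-\frac{\gamma-1}2}\big)\leq Ct^{1-\gamma},
\]
which is integrable because $\gamma<2$.
\end{proof}

\subsection{Extension to all times}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
For $t>T$ set $u=0$, $v=v(T,\cdot)$ and $\tv=v+g'$, with a constant $0<g'<g(T)$. Solve \eqref{eq:trans} so that $h$ and $w$ are continuous at $t=T$. Put $q=-b\cdot w$ and continue $E$ by $E_t=-q_x$. Since $\tv$ is now independent of $t$, the energy identity for \eqref{eq:trans} shows that $\eps$ is independent of $t$ for $t>T$.

At $t=T$ the magnetic energy $|h|^2/(2\tv)$ jumps upwards, and $\eps$ drops by the same amount. By \eqref{eq:gsmall} and \eqref{eq:U} this amount is at most $g|b|^2\leq D/50$, evaluated at $T-$. Hence $D$ stays bounded below by a positive constant independent of $g'$. By \eqref{eq:sup}, $b$ is bounded on $[T,T+1]$ independently of $g'$. We take for $\Pi$ a constant so large that $\hat e(P)\geq\eps+1$, and then $g'$ so small that the last inequality in \eqref{eq:U} holds with a margin.
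\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $u_0,\Pi_0$ are not both constant. After a Galilean transformation $\int u_0\,dx=0$. Take a subsolution on $[0,T_0]$ from Proposition \ref{prop:start} and let $T_j=T_0+j$. Alternating Theorem \ref{thm:improve} and Proposition \ref{prop:extend}, we obtain subsolutions $Z_j$ on $[0,T_j]$ with $u_j(T_0,\cdot)=0$ and
\[
\int_0^{T_j}\!\!\int_\T(\Gamma+\delta)(Z_j)\,dx\,dt\leq2^{-j},\qquad \int_0^{T_j}\!\!\int_\T|Z_{j+1}-Z_j|\,dx\,dt\leq2^{1-j}.
\]
So $(v,u,h,w,E,\Pi,b,q)_j$ converges almost everywhere, and in $L^1$ on bounded time intervals. The limit solves \eqref{eq:lin} with the given initial values. Also $\delta(Z_j)\to0$ almost everywhere. Since $p(v_j)$ then has a finite limit, we get $v>0$. Moreover $h=vb$, $q=\Pi u-b\cdot w$, and \eqref{eq:eos} holds with $S=S_0$. The entropy inequality holds with equality. This is the required solution.

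It remains to treat smooth data with $u_0$ and $\Pi_0$ constant. The system is symmetrizable hyperbolic and has a maximal smooth solution \cite{Dafermos}. If $u(t,\cdot)$ is nonconstant at some time, we apply the first part from that time on. Otherwise $v=v_0$ and $S=S_0$, and $(w,b)$ solves a linear system with smooth coefficients. The smooth solution is then global.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonunique}]
Again let $\int u_0\,dx=0$, so that $u_0\neq0$. Since $u_t=-\Pi_x$ with $\Pi\in L^1$, the velocity of any solution is continuous in time with values in distributions. For the solution above, $\Pi_j\to\Pi$ in $L^1$ gives $u(T_0,\cdot)=0$. Here $T_0$ can be taken arbitrarily small, whereas a single solution cannot vanish along a sequence of times tending to zero. Hence there are infinitely many solutions. If $w_0=b_0=0$, then \eqref{eq:trans} gives $w_j=b_j=0$ for all $j$.
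\end{proof}

\end{document}
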